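\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,enumerate,cite}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hn}{hn}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm-non}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{MAXIMALLY FROBENIUS-DESTABILIZED VECTOR BUNDLES OF ARBITRARY RANK}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a curve of genus $g\ge2$ in characteristic $p$, we find the largest normalized Harder-Narasimhan polygon of an iterated Frobenius pullback of a semistable vector bundle of given rank. It is determined by the base-$p$ digits of the rank and is attained over every curve. We then classify the bundles which attain it. In characteristic $3$, stable ones exist exactly in ranks $3^j$ and $2\cdot3^j$, where respectively $1$ and $2^{2g}$ of them have trivial determinant. As an application, we obtain the optimal bound on $L_{\min}$ in every rank and a criterion for ampleness.
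\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\ge2$ over an algebraically closed field $k$ of characteristic $p>0$, and let $F$ be its absolute Frobenius morphism. The pullbacks $F^{n*}E$ of a semistable vector bundle $E$ need not be semistable. We ask how unstable they can be, and for which $E$ the extreme is reached.

In small rank, the answer is given by the following property of a rank-$r$ bundle $E$:
\begin{enumerate}
\item[($*$)] $F^*E$ has $r$ distinct Harder-Narasimhan slopes, and consecutive ones differ by $2g-2$.
\end{enumerate}
Y.~Zhao \cite{Zhao} calls semistable bundles with this property \emph{maximally Frobenius-destabilized}. His main theorem says that for $p=3$ every curve carries exactly $2^{2g}$ of them with rank $2$ and trivial determinant. Such bundles correspond to dormant opers. K.~Joshi and C.~Pauly \cite{JP} proved that the polygon of ($*$) dominates all others, and that dormant opers exist. Y.~Hoshi \cite{Hos} and Y.~Wakabayashi \cite{Wak1} proved uniqueness in rank $p-1$ for every $p$, and the enumerative theory is developed in \cite{Wak2}. In rank $p$, one gets the pushforwards of line bundles \cite{MP,Li}.

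For $r>p$, no semistable bundle satisfies ($*$) \cite[\S2]{Zhao}, and the results known to us concern the extreme slopes. One has $\mu_{\max}(F^*E)-\mu_{\min}(F^*E)\le(p-1)(2g-2)$ (see \cite[Prop.~1.3]{MP}), and C.~Liu and M.~Zhou \cite{LZ} showed that the stable bundles giving equality are the Frobenius pushforwards. For iterated pullbacks, Zhao refined an inequality of N.~Shepherd-Barron and A.~Langer \cite{She,Lan1}: both $L_{\max}(E)-\mu(E)$ and $\mu(E)-L_{\min}(E)$ are at most $(r-1)(g-1)/p$, and both are less than $g-1$.

We find the polygon which replaces ($*$) in every rank. Write $[m]=\{m-1,m-3,\dots,1-m\}$, with $[0]=\emptyset$. For multisets $u,v$ of numbers, let $u\sqcup v$ be their union and $u+v$ the multiset of all pairwise sums. Given $n\ge1$, write $r=r_0+r_1p+\cdots+r_np^n$ with $0\le r_j<p$ for $j<n$, and set
\begin{equation}
\label{eq-w}
w_n(r)=\bigsqcup_{j=0}^{n-1}\left(p^{n-j}[p^j]+p^{n-j-1}[r_j]\right)\ \sqcup\ \left(\text{$r_n$ copies of }[p^n]\right).
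\end{equation}
This multiset has $r$ elements. Let $\Pi_{n,r}(s)$ be the sum of the $s$ largest. For instance, $w_2(7)=\{0,\pm1,\pm5,\pm7\}$ when $p=3$. Let $P_E$ denote the Harder-Narasimhan polygon of $E$.

\begin{thm-non}[Thm.~\ref{thm-polygon}]
For every rank-$r$ vector bundle $E$ over $X$, every $n\ge1$ and $0\le s\le r$,
$$
P_{F^{n*}E}(s)\le p^nP_E(s)+(g-1)\Pi_{n,r}(s).
$$
\end{thm-non}

\noindent
We call a semistable bundle \emph{maximally Frobenius-destabilized}, or just \emph{maximal}, if equality holds for all $s$ and all large $n$. For $r\le p$ this agrees with Zhao's notion. A semistable bundle of rank less than $p$ satisfying ($*$) is said to be \emph{of oper type}. One example is $B=F_*\OO_X/\OO_X$. Our main result builds every maximal bundle from bundles of oper type.

\begin{thm-non}[Thm.~\ref{thm-class}]
Let $r=\sum r_jp^j$ be the base-$p$ expansion of $r$. Over every curve $X$:
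\begin{enumerate}[(i)]
\item The Jordan-H\"older factors of a maximal bundle of rank $r$ are bundles $F^j_*V_j$, one for each nonzero digit, where $V_j$ is of oper type and of rank $r_j$.
\item Any such collection of bundles $F^j_*V_j$ with a common slope is the set of factors of exactly $3^\ell$ maximal bundles. Here $\ell$ is the number of $j$ such that $V_{j-1}\cong B\otimes M$ and $V_j\cong B\otimes F^*M$ for some line bundle $M$.
\item A maximal bundle of rank $r$ and degree $d$ exists if and only if the prime-to-$p$ part of $r$ divides $d$. It is stable if and only if $r=mp^j$ with $1\le m<p$.
\end{enumerate}
\end{thm-non}

\noindent
Prop.~\ref{prop-split} reduces the case of equality for a single $n$ to this theorem. When $p\le3$, the classification involves only $B$ and line bundles. In particular we get the following, in which Zhao's theorem is the case of rank $2$.

\begin{thm-non}[Cor.~\ref{cor-three}]
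Let $p=3$. Over every curve $X$, the number of stable maximal bundles of rank $r$ with trivial determinant is $1$ if $r=3^j$, is $2^{2g}$ if $r=2\cdot3^j$, and is $0$ otherwise. Stable maximal bundles of the same rank and degree are twists of one another by line bundles.
\end{thm-non}

For the extreme slopes, let $mp^j$ be the leading term in the base-$p$ expansion of $r$, and put
$$
c(r)=1-\frac{p+1-m}{p^{j+1}}.
$$

\begin{thm-non}[Cor.~\ref{cor-lmin}, Thm.~\ref{thm-ample}]
If $E$ is semistable of rank $r$, then $L_{\max}(E)-\mu(E)$ and $\mu(E)-L_{\min}(E)$ are at most $c(r)(g-1)$. This bound is attained in every rank over every curve. If $r=mp^j$, then all semistable bundles of rank $r$ and degree $d$ are ample if and only if $d>rc(r)(g-1)$.
\end{thm-non}

In the degrees excluded by (iii) above, we do not determine the largest polygons exactly. We show that our bound is still sharp there up to an error independent of $g$, even for stable bundles (Prop.~\ref{prop-stable}), and we compute the least value of $L_{\min}$ in every degree when $r=mp^j$.

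The polygon comes from the modular representation theory of $\SL_2$. Divided power differential operators turn the graded generic fiber of $F^{n*}E$ into a representation of a Borel subgroup, that is, a homogeneous bundle over $\mathbb P^1$. Splitting this bundle produces simple $\SL_2$-modules, and the digits of $r$ enter through Steinberg's tensor product theorem. Two ideas here are borrowed. Our way of improving a filtration follows the destabilizing modifications of C.~Simpson \cite{Sim}; see \cite{Lan2} for positive characteristic. The passage from graded objects to $\SL_2$-equivariant bundles is familiar from dimensional reduction over $\mathbb C$ \cite{AG}.

\section{Preliminaries}

Throughout, $\gamma=g-1$ and $\Omega=\Omega^1_X$.

For multisets $u,v$ of real numbers with the same size and sum, we write $u\preceq v$ if, for each $s$, the sum of the $s$ largest elements of $u$ is at most that of $v$. By the theorem of Hardy, Littlewood and P\'olya \cite{MO}, this means that $\sum_{x\in u}\phi(x)\le\sum_{x\in v}\phi(x)$ for every convex $\phi$, and it suffices to test the functions $\max(x-t,0)$. Hence $\preceq$ is compatible with $\sqcup$ and $+$. If $u\preceq v$ and $u\ne v$, then $u$ has a strictly smaller sum of squares.

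For a vector bundle $U$, let $\hn(U)$ be the multiset of its Harder-Narasimhan slopes, each repeated according to the rank of its graded piece. The concave function $P_U$ interpolates the sums of the $s$ largest elements. Let $U^{\ge t}$ be the step of the filtration formed by the pieces of slope at least $t$. Every morphism $U_1\to U_2$ maps $U_1^{\ge t}$ into $U_2^{\ge t}$. The \emph{last quotient} of $U$ is the graded piece of slope $\mu_{\min}(U)$. Finally, $L_{\max}(E)$ and $L_{\min}(E)$ are the limits of the monotone sequences $\mu_{\max}(F^{n*}E)/p^n$ and $\mu_{\min}(F^{n*}E)/p^n$.

\begin{lem}
\label{lem-strict}
For an exact sequence $0\to U'\to U\to U''\to0$ of vector bundles, $\hn(U)\preceq\hn(U')\sqcup\hn(U'')$. If equality holds, then it also holds for the pullback of the sequence along any morphism $U_1\to U''$.
\end{lem}
\begin{proof}
The maximum of $\deg N-t\rank N$ over subsheaves $N\subset U$ is $h_t(U)=\sum_{x\in\hn(U)}\max(x-t,0)$, and $U^{\ge t}$ is the largest subsheaf attaining it. Intersecting $U^{\ge t}$ with $U'$ and projecting it to $U''$ gives $h_t(U)\le h_t(U')+h_t(U'')$. This is the first claim.

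In case of equality, this intersection and this image attain the maxima for $U'$ and $U''$. By ranks and degrees they equal $U'^{\ge t}$ and $U''^{\ge t}$. Then $U^{\ge t}\times_{U''}U_1^{\ge t}$ is an extension of $U_1^{\ge t}$ by $U'^{\ge t}$, so $h_t(U\times_{U''}U_1)\ge h_t(U')+h_t(U_1)$ for all $t$.
\end{proof}

\begin{lem}
\label{lem-gap}
A step of the Harder-Narasimhan filtration of $F^*E$ at which the slope drops by more than $2\gamma$ is the pullback of a subbundle of $E$. In particular, there is no such step if $E$ is semistable.
\end{lem}
\begin{proof}
For such a step $W$, the linear map $W\to(F^*E/W)\otimes\Omega$ induced by the canonical connection vanishes. Apply Cartier descent \cite[Thm.~5.1]{Kat}.
\end{proof}

\begin{lem}
\label{lem-push}
Let $A$ be a vector bundle, $N$ a coherent sheaf, and $j\ge0$.
\begin{enumerate}[(i)]
\item $F^{j*}F^j_*A$ has a filtration with graded pieces $A\otimes\Omega^i$, $0\le i<p^j$, in which $A\otimes\Omega^{p^j-1}$ is the subbundle and $A$ is the quotient. If $A$ is semistable, it is the Harder-Narasimhan filtration. In any case $p^j\mu(F^j_*A)=\mu(A)+(p^j-1)\gamma$.
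\item If $A$ is semistable, resp.~stable, then so is $F^j_*A$.
\item There are natural isomorphisms
$$
\Hom(N,F^j_*A)=\Hom(F^{j*}N,A),\qquad\Hom(F^j_*A,N)=\Hom(A\otimes\Omega^{p^j-1},F^{j*}N).
$$
The duality $A^D=A^\vee\otimes\Omega$ commutes with $F_*$.
\end{enumerate}
\end{lem}
\begin{proof}
The filtration in (i) is given by the powers of the ideal of the diagonal in $X\times_{F^j,X,F^j}X$. This ideal is locally generated by one element $z$, with the single relation $z^{p^j}=0$; cf.~\cite[\S5.3]{JRXY}. Part (ii) is X.~Sun's theorem \cite[Thm.~2.2]{Sun}. Part (iii) consists of adjunction and duality for the finite flat morphism $F^j$.
\end{proof}

\noindent
By (i), a semistable bundle $A$ is determined by $F^j_*A$. The trace map of the duality for $F$ is the Cartier operator, which fits into an exact sequence
\begin{equation}
\label{eq-cartier}
0\to B\to F_*\Omega\to\Omega\to0.
\end{equation}
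Dualizing the definition of $B$ therefore gives $B^D\cong B$.

Now let $K$ be any field of characteristic $p$. Let $\Gamma\subset\SL_{2,K}$ be the lower triangular subgroup, and $\chi$ its character $\mathrm{diag}(z,z^{-1})\mapsto z$. All modules over these groups are rational and finite-dimensional. The simple $\SL_2$-modules are the $L(\nu)$, $\nu\ge0$, where $L(\nu)\subset S^\nu(K^2)$ is generated by $e_1^\nu$. If $\nu=\sum\nu_ip^i$ in base $p$, Steinberg's theorem \cite[II.3.17]{Jan} says that the multiset of weights of $L(\nu)$ is
\begin{equation}
\label{eq-steinberg}
\textstyle\sum_ip^i[\nu_i+1].
\end{equation}

\begin{lem}
\label{lem-borel}
Every $\Gamma$-module $M$ has a filtration by submodules $0=M^{(0)}\subset\cdots\subset M^{(l)}=M$ such that $M^{(i)}/M^{(i-1)}\cong L(\nu_i)\otimes\chi^{c_i}$, with $\nu_i\ge0$ and $c_1\ge\cdots\ge c_l$.
\end{lem}
\begin{proof}
Let $\mathcal M=\SL_2\times^\Gamma M$ be the associated equivariant bundle over $\SL_2/\Gamma=\mathbb P^1_K$. Under this construction $\chi$ gives $\OO(1)$. Let $c$ be the largest degree in a splitting of $\mathcal M$ into line bundles. Then $N=H^0(\mathcal M(-c))$ is an $\SL_2$-module. Evaluation embeds $N\otimes\OO(c)$ as an equivariant subbundle of $\mathcal M$, and the quotient splits into line bundles of degree less than $c$. Taking fibers at the base point gives $N\otimes\chi^c\subset M$. Choose a composition series of $N$, and continue with the quotient.
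\end{proof}

\section{The maximal polygon}

In this section we fix $n\ge1$ and write $q=p^n$.

A \emph{box} is a multiset $\sum_{i=1}^np^{n-i}[l_i]$ with $1\le l_i\le p$. By \eqref{eq-steinberg}, the boxes are the multisets of weights of the $L(\nu)$ with $\nu<q$. For $j<n$ and $0\le m\le p$, put
$$
b_j(m)=p^{n-j}[p^j]+p^{n-j-1}[m].
$$
For $m\ge1$, this is the box of the sequence $(p,\dots,p,m,1,\dots,1)$ with $m$ in position $j+1$. We call these boxes \emph{standard}. Each standard box is either $[q]$ or some $b_j(m)$ with $m<p$, and $w_n(r)$ is a union of standard boxes.

\begin{lem}
\label{lem-box}
If $u$ is a union of boxes and has $r$ elements, then $u\preceq w_n(r)$. If two of the boxes are $b_j(a)$ and $b_j(b)$ with the same $j$ and $1\le a,b<p$, then $u\ne w_n(r)$.
\end{lem}
\begin{proof}
We describe two moves, each of which replaces $u$ by a strictly larger union of boxes. Both use the identity $[a]+[2]=[a+1]\sqcup[a-1]$ for $a\ge1$.

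Suppose a box is not standard. Then its sequence has adjacent terms $l_i=a<p$ and $l_{i+1}=b>1$. Let $v$ consist of $\lfloor b/2\rfloor$ copies of $[2]$, together with one copy of $[1]$ if $b$ is odd. The nonzero elements of $[b]$ form pairs $\pm x$ with $x<p$, so $[b]\preceq pv$. Hence
$$
p[a]+[b]\preceq p([a]+v),
$$
and the sum of squares strictly increases. As $[a]+v$ is a union of copies of $[a+1]$, $[a]$ and $[a-1]$, this replaces our box by a union of boxes.

Suppose next that $b_j(a)$ and $b_j(b)$ both occur, with $p>a\ge b\ge1$. For convex $\phi$, put $f(a)=\sum_{x\in[a]}\phi(x)$. Then
$$
f(a+1)+f(a-1)=\sum_{x\in[a]}\bigl(\phi(x+1)+\phi(x-1)\bigr)\ge2f(a),
$$
strictly so for $\phi(x)=x^2$. Thus $f$ is convex, and $[a]\sqcup[b]\preceq[a+1]\sqcup[b-1]$ strictly. We replace the two boxes by $b_j(a+1)$ and $b_j(b-1)$.

There are finitely many unions of boxes with $r$ elements, so eventually no move applies. Then $u$ consists of copies of $[q]$ and, for each $j<n$, at most one box $b_j(m)$ with $m<p$. By uniqueness of digits, it is $w_n(r)$.
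\end{proof}

\noindent
In particular,
\begin{equation}
\label{eq-superadd}
w_n(r')\sqcup w_n(r'')\preceq w_n(r'+r'').
\end{equation}

Let $E$ be a vector bundle, $U=F^{n*}E$, $K=k(X)$, and let $H$ be the generic fiber of $U$. Differential operators of order less than $q$ are linear over $q$-th powers, so they act on $U$ and on $H$. Fix a separating element of $K$, and let $D_0=1,D_1,\dots,D_{q-1}$ be the corresponding Hasse derivatives. For $f\in K$ and $h\in H$, they satisfy
\begin{equation}
\label{eq-hasse}
D_i(fh)=\sum_{a+b=i}D_a(f)D_b(h),\qquad D_aD_b=\binom{a+b}aD_{a+b},
\end{equation}
where the last expression is zero if $a+b\ge q$. The $D_i$ form a $K$-basis of the matrix algebra $\mathrm{End}_{K^q}(K)$. By Morita equivalence, a $K$-subspace of $H$ stable under all $D_i$ is therefore the generic fiber of $F^{n*}E'$ for a subbundle $E'\subset E$.

A finite decreasing filtration $(H^a)_{a\in\ZZ}$ by $K$-subspaces, running from $H$ to $0$, is \emph{transverse} if $D_iH^a\subset H^{a-i}$ for all $a$ and all $i<q$. Let $H^{\ge t}$ be the generic fiber of $U^{\ge t}$.

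\begin{lem}
\label{lem-transverse}
For every $\tau\in\RR$, the filtration $H^a=H^{\ge\tau+2\gamma a}$ is transverse.
\end{lem}
\begin{proof}
Let $U_i\subset U$ be the subsheaf generated from $U^{\ge t}$ by operators of order at most $i$. Then $U_i/U_{i-1}$ is a quotient of $\Omega^{-i}\otimes U^{\ge t}$. By induction on $i$, there is no nonzero map from $U_i$ to a bundle with $\mu_{\max}<t-2\gamma i$. Hence $U_i\subset U^{\ge t-2\gamma i}$.
\end{proof}

Let $r=\rank E$. A subsheaf $W\subset U$ of rank $s$ is \emph{balanced} if $\rank(W\cap F^{n*}E')\le(s/r)\rank E'$ for every subbundle $E'\subset E$.

\begin{prop}
\label{prop-balanced}
If $W\subset U$ is balanced of rank $s$, then $\deg W\le(s/r)\deg U+\gamma\Pi_{n,r}(s)$.
\end{prop}
\begin{proof}
Put $\sigma=s/r$, and let $W_K\subset H$ be the generic fiber of $W$. For a subspace $H'\subset H$, put
$$
\delta(H')=\dim(W_K\cap H')-\sigma\dim H'.
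$$
Since $\delta(0)=\delta(H)=0$, we can define $\Phi(H^\bullet)=\sum_a\delta(H^a)\in\frac1r\ZZ$ for every transverse filtration. A subspace which occurs at least $q$ times in such a filtration is stable under all $D_i$, so it has $\delta\le0$ because $W$ is balanced. It follows that $\Phi\le rqs$. Thus $\Phi$ attains a maximum $\Phi_{\max}$.

Intersect $W$ with the Harder-Narasimhan filtration of $U$. The graded piece of $W$ inside the semistable piece of slope $t$ has degree at most $t$ times its rank. Summing by parts and using Lem.~\ref{lem-transverse}, we get
\begin{equation}
\label{eq-integral}
\deg W-\sigma\deg U\le\int_\RR\delta(H^{\ge t})\,dt=\int_0^{2\gamma}\sum_{a\in\ZZ}\delta(H^{\ge\tau+2\gamma a})\,d\tau\le2\gamma\Phi_{\max}.
\end{equation}

Choose $H^\bullet$ attaining the maximum. Let $M_a=H^a/H^{a+1}$ and $M=\bigoplus M_a$, and let $\overline W\subset M$ be the graded subspace induced by $W_K$. By \eqref{eq-hasse}, $D_i$ induces $K$-linear maps $\theta_i:M_a\to M_{a-i}$. Moreover $M$ becomes a $\Gamma$-module if $\mathrm{diag}(z,z^{-1})$ acts on $M_a$ by $z^{2a}$ and $\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$ acts by $\sum_{i<q}y^i\theta_i$.

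Given a $\Gamma$-submodule $M'\subset M$, let $\widetilde H^a\subset H^a$ be the preimage of $M'_a$. This filtration is again transverse, and
$$
\Phi(\widetilde H^\bullet)=\sum_a\left(\delta(H^{a+1})+\dim(\overline W\cap M'_a)-\sigma\dim M'_a\right)=\Phi_{\max}+\dim(\overline W\cap M')-\sigma\dim M'.
$$
By maximality,
\begin{equation}
\label{eq-graded}
\dim(\overline W\cap M')\le\sigma\dim M'.
\end{equation}

Apply Lem.~\ref{lem-borel} to $M$. The matrix $\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$ sends $e_1^\nu\in L(\nu)$ to $(e_1+ye_2)^\nu$, whereas its action on $M$ has degree less than $q$ in $y$. Hence every $\nu_i$ is less than $q$. Let $\overline W_i\subset L(\nu_i)$ be the graded subspace induced by $\overline W$, and write $\wt$ for the sum of the weights of a graded space. Then
\begin{align*}
2\Phi_{\max}=\wt(\overline W)-\sigma\wt(M)
&=\sum_i\wt(\overline W_i)+\sum_ic_i\left(\dim\overline W_i-\sigma\dim L(\nu_i)\right)\\
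&=\sum_i\wt(\overline W_i)+\sum_{i<l}(c_i-c_{i+1})\left(\dim(\overline W\cap M^{(i)})-\sigma\dim M^{(i)}\right).
\end{align*}
The last sum is nonpositive by \eqref{eq-graded}. The first is a sum of $s$ elements of a union of boxes of total size $r$, so it is at most $\Pi_{n,r}(s)$ by Lem.~\ref{lem-box}. Now \eqref{eq-integral} gives the result.
\end{proof}

\begin{thm}
\label{thm-polygon}
For every rank-$r$ vector bundle $E$ and $0\le s\le r$,
$$
P_{F^{n*}E}(s)\le qP_E(s)+\gamma\Pi_{n,r}(s).
$$
In particular, if $E$ is semistable, then
\begin{equation}
\label{eq-main}
\hn(F^{n*}E)\preceq q\mu(E)+\gamma w_n(r).
\end{equation}
\end{thm}
\begin{proof}
The right-hand side is concave in $s$, so it suffices to show that it bounds the degree of every subsheaf $W\subset F^{n*}E$ of rank $s$.

Choose a nonzero subbundle $E_1\subset E$ maximizing $\rank(W\cap F^{n*}E_1)/\rank E_1$. Repeat this with $E/E_1$ and the image of $W$, and so on. We obtain a filtration $0=E_0\subset\cdots\subset E_l=E$ for which the induced subsheaves $W_i\subset F^{n*}(E_i/E_{i-1})$ are balanced. The ratios $\sigma_i=\rank W_i/\rank(E_i/E_{i-1})$ satisfy $1\ge\sigma_1\ge\cdots\ge\sigma_l\ge0$, since otherwise some $E_{i+1}$ would have been a better choice than $E_i$. Put $\sigma_{l+1}=0$. By Prop.~\ref{prop-balanced} and \eqref{eq-superadd},
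$$
\deg W-\gamma\Pi_{n,r}(s)\le q\sum_i\sigma_i\deg(E_i/E_{i-1})\le q\sum_i(\sigma_i-\sigma_{i+1})P_E(\rank E_i).
$$
The coefficients $\sigma_i-\sigma_{i+1}$ are nonnegative with sum at most $1$, and $\sum(\sigma_i-\sigma_{i+1})\rank E_i=s$. As $P_E$ is concave with $P_E(0)=0$, the last expression is at most $qP_E(s)$.
\end{proof}

The multiset $w_n(r)$ is symmetric about $0$. Let $\lambda_n(r)$ be its largest element. If $r\ge q$, then $\lambda_n(r)=q-1$. If $r<q$ has leading term $mp^j$, then
\begin{equation}
\label{eq-lambda}
\lambda_n(r)=q-(p+1-m)p^{n-j-1}=qc(r).
\end{equation}
Thus, for $r\le q$, $\lambda_n(r)$ is a strictly increasing function of the leading term of $r$. Note that $\lambda_1(r)=r-1$ for $r\le p$.

\begin{cor}
\label{cor-sub}
Let $Q$ be a line bundle. Every nonzero subsheaf $N\subset F^n_*Q$ satisfies $q\mu(N)\le\deg Q+\gamma\lambda_n(\rank N)$.
\end{cor}
\begin{proof}
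Replacing $N$ by its maximal destabilizing subsheaf, we may assume it is semistable. The adjoint map $F^{n*}N\to Q$ is nonzero, so $\mu_{\min}(F^{n*}N)\le\deg Q$. Apply \eqref{eq-main}.
\end{proof}

\section{Maximally Frobenius-destabilized vector bundles of any rank}

\begin{defn}
A semistable bundle $E$ of rank $r$ is \emph{$n$-maximal} if \eqref{eq-main} is an equality. It is \emph{maximally Frobenius-destabilized}, or \emph{maximal}, if it is $n$-maximal for every $n$ with $p^n>r$.
\end{defn}

\noindent
These properties are preserved by line bundle twists and by $E\mapsto E^D$. The bundles of oper type are the $1$-maximal bundles of rank less than $p$.

\begin{lem}
\label{lem-basic}
Let $E$ be semistable of rank $r$.
\begin{enumerate}[(i)]
\item If $E$ is $n$-maximal for one $n$ with $p^n>r$, then $E$ is maximal.
\item Let $0\to E'\to E\to E''\to0$ be an exact sequence of bundles of the same slope. If $E$ is $n$-maximal, then so are $E'$ and $E''$, and their ranks do not both have a nonzero digit in any position $j<n$.
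\end{enumerate}
\end{lem}
\begin{proof}
(i) For $p^n>r$ we have $w_{n+1}(r)=pw_n(r)$. If $E$ is $n$-maximal, pulling back the Harder-Narasimhan filtration shows that $F^{(n+1)*}E$ attains the bound \eqref{eq-main}. Conversely, suppose $E$ is $(n+1)$-maximal. The elements of $w_n(r)$ are integers, and they are even if $p=2$. So distinct slopes of $F^{(n+1)*}E$ differ by more than $2\gamma$. By Lem.~\ref{lem-gap} its filtration descends to $F^{n*}E$, and $E$ is $n$-maximal.

(ii) Let $r',r''$ be the ranks. By Lem.~\ref{lem-strict}, \eqref{eq-main} and \eqref{eq-superadd},
$$
\hn(F^{n*}E)\preceq\hn(F^{n*}E')\sqcup\hn(F^{n*}E'')\preceq p^n\mu(E)+\gamma\bigl(w_n(r')\sqcup w_n(r'')\bigr)\preceq p^n\mu(E)+\gamma w_n(r).
$$
The two ends agree. Comparing sums of squares shows that $E'$ and $E''$ are $n$-maximal. The claim on digits is the second part of Lem.~\ref{lem-box}.
\end{proof}

The next lemma collects what we need in rank less than $p$. It is essentially known. The existence argument is that of \cite{JP}, and (iii) is a form of the uniqueness theorem of \cite{Hos,Wak1}.

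\begin{lem}
\label{lem-oper}
Let $1\le m<p$.
\begin{enumerate}[(i)]
\item Let $e\in\ZZ$, and let $Q$ be a line bundle of degree $\lceil pe/m\rceil-(m-1)\gamma$. Then $F_*Q$ contains a stable subsheaf $V$ of rank $m$ and degree $e$. If $m$ divides $e$, then $V$ is of oper type.
\item Let $V$ be of oper type and rank $m$, and let $Q_V$ be the last quotient of $F^*V$. Then $V$ is stable of integral slope, and adjunction gives an exact sequence
\begin{equation}
\label{eq-oper}
0\to V\to F_*Q_V\to V'\to0
\end{equation}
in which $V'$ is a stable bundle of slope $\mu(V)+\gamma$.
\item The map $M\mapsto V=B\otimes M$ is a bijection from $\Pic(X)$ to the isomorphism classes of bundles of oper type and rank $p-1$. Here $Q_V\cong\Omega\otimes F^*M$ and $V'\cong\Omega\otimes M$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By a theorem of A.~Hirschowitz (\cite{Hir}; see \cite[\S2.3]{JP}), every bundle of rank $a>m$ and degree $d$ has a rank-$m$ subbundle of degree at least $\lfloor m(d-(a-m)\gamma)/a\rfloor$. For $F_*Q$ this number is $\lfloor m(\deg Q+(m-1)\gamma)/p\rfloor\ge e$. So $F_*Q$ has a subsheaf $V$ of rank $m$ and degree $e$. By Cor.~\ref{cor-sub}, a nonzero subsheaf $N\subset V$ of smaller rank satisfies $p\mu(N)\le\lceil pe/m\rceil-\gamma<p\mu(V)$. Hence $V$ is stable. If $m$ divides $e$, then $\mu_{\min}(F^*V)\le\deg Q=p\mu(V)-(m-1)\gamma$. Consecutive slopes differ by at most $2\gamma$ and their average is $p\mu(V)$, which forces ($*$).

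(ii) Stability follows from Lem.~\ref{lem-basic}(ii). Both $m\mu(V)$ and $p\mu(V)=\deg Q_V+(m-1)\gamma$ are integers, hence so is $\mu(V)$. The image of $V\to F_*Q_V$ has slope at least $\mu(V)$. By Cor.~\ref{cor-sub}, it has rank $m$ and is saturated. This gives \eqref{eq-oper} and the slope of $V'$. Applying Cor.~\ref{cor-sub} to the preimage of a rank-$a$ subsheaf $N\subset V'$ gives $p\mu(N)\le\deg Q_V+(2m+a-1)\gamma$. For $a<p-m$ this is less than $p\mu(V')$.

(iii) Let $V$ be of oper type and rank $p-1$, and write $V'=\Omega\otimes M$. By duality, $F_*Q_V\to V'$ corresponds to a nonzero map $Q_V\to\Omega\otimes F^*M$. Both sides have degree $p\mu(V)-(p-2)\gamma$, so this map is an isomorphism. Thus \eqref{eq-oper} is the twist of \eqref{eq-cartier} by $M$. Such a $V$ exists by (i), and twisting it shows that every $B\otimes M$ is of oper type, with $Q_V$ and $V'$ as stated. Finally, $V'$ determines $M$.
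\end{proof}

\begin{lem}
\label{lem-model}
If $A$ is semistable, then $F^n_*A$ is $n$-maximal. Let $V_j$, for $j$ in a finite set of nonnegative integers, be bundles of oper type such that the $F^j_*V_j$ have a common slope $\mu$. Then $\bigoplus_jF^j_*V_j$ is $n$-maximal for every $n$.
\end{lem}
\begin{proof}
The first claim is Lem.~\ref{lem-push}(i) and (ii). It accounts for the sum of the terms with $j\ge n$. For $j<n$, Lem.~\ref{lem-push}(i) and ($*$) give a filtration of $F^{n*}F^j_*V_j$ by line bundles whose degrees form the multiset $p^n\mu+\gamma b_j(\rank V_j)$. As $\rank V_j<p$, these degrees occur in decreasing order, so they are the Harder-Narasimhan slopes.
\end{proof}

We first reduce the study of $n$-maximal bundles to that of maximal ones. For stable $E$ and $n=1$, the following proposition is contained in \cite{LZ}.

\begin{prop}
\label{prop-split}
A bundle $E$ is $n$-maximal if and only if $E\cong F^n_*A\oplus E'$, where $A$ is semistable, $E'$ is maximal of rank less than $p^n$, and the summands have the same slope. Either summand may be zero.
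\end{prop}
\begin{proof}
The condition is sufficient by Lem.~\ref{lem-model}. For the converse, put $q=p^n$. By Lem.~\ref{lem-basic}(i) we may assume $a=\lfloor\rank(E)/q\rfloor>0$. The last quotient $Q$ of $F^{n*}E$ has rank $a$ and slope $q\mu(E)-(q-1)\gamma$. So $\varphi:E\to F^n_*Q$ is a map of semistable bundles of the same slope.

By Lem.~\ref{lem-push}(ii), all Jordan-H\"older factors of $F^n_*Q$ have rank divisible by $q$, and hence so does the image $I$ of $\varphi$. Since $I$ is $n$-maximal, the last quotient of $F^{n*}I$ has rank $\rank(I)/q$. It surjects onto $Q$, so $\varphi$ is surjective. Applying this to $E^D$, we find a subbundle $F^n_*A\subset E$ of slope $\mu(E)$, with $A$ semistable of rank $a$. The kernel of $F^n_*A\to F^n_*Q$ has rank divisible by $q$ and lies in $\ker\varphi$, which has rank less than $q$. So this map is an isomorphism and $E=F^n_*A\oplus\ker\varphi$. The second summand is maximal by Lem.~\ref{lem-basic}.
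\end{proof}

\begin{prop}
\label{prop-top}
Let $E$ be maximal of rank $r$, and let $mp^j$ be the leading term of $r$. Let $Q$ be the last quotient of $F^{(j+1)*}E$, and $I$ the image of $E\to F^{j+1}_*Q$. Then there is a bundle $V$ of oper type and rank $m$, with $Q_V=Q$, such that
$$
F^j_*V\subset I\qquad\text{and}\qquad\mu(F^j_*V)=\mu(I)=\mu(E).
$$
Here $V$ is embedded in $F_*Q$ by \eqref{eq-oper}.
\end{prop}
\begin{proof}
Put $n=j+1$, $q=p^n$, $\mu=\mu(E)$ and $\lambda=\lambda_n(r)=q-p+m-1$. For any rank with leading term $mp^j$, the $m$ largest elements of $w_n$ are $\lambda,\lambda-2,\dots,q-p-m+1$, and the others are at most $q-2p$. In particular $Q$ is a line bundle of degree $q\mu-\lambda\gamma$.

By Cor.~\ref{cor-sub} we have $\mu(I)\le\mu$. Since $E$ is semistable, $\mu(I)=\mu$, and $I$ is maximal by Lem.~\ref{lem-basic}. Cor.~\ref{cor-sub} also gives $\lambda_n(\rank I)\ge\lambda$, so $\rank I$ has leading term $mp^j$. Therefore the Harder-Narasimhan filtration of $F^{n*}I$ has a step $W$ of rank $m$, with slopes
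\begin{equation}
\label{eq-slopes}
\deg Q+2\gamma i,\qquad q-p\le i<q-p+m.
\end{equation}

Let $A=F_*Q$, and let $T=A\otimes\Omega^{p^j-1}\subset F^{j*}F^j_*A$ be the subbundle of Lem.~\ref{lem-push}(i). Then $F^*T$ is the step of $F^{n*}F^n_*Q$ formed by the slopes $\deg Q+2\gamma i$ with $i\ge q-p$. Hence $W\subset F^*T$. Define $V\subset A$ by
$$
V\otimes\Omega^{p^j-1}=T\cap F^{j*}I.
$$
As $F$ is flat, $W\subset F^*(V\otimes\Omega^{p^j-1})$.

Under the second isomorphism of Lem.~\ref{lem-push}(iii), the identity of $F^j_*A$ corresponds to a nonzero map $T\to F^{j*}F^j_*A$. This map lands in $T$ for slope reasons, and it is a scalar because $T$ is stable. By naturality, the composite $F^j_*V\to F^j_*A\to(F^j_*A)/I$ corresponds to the zero map. Thus $F^j_*V\subset I$.

Since $\rank I<(m+1)p^j$, we get $\rank V\le m$. As $W$ is saturated in $F^{n*}I$, it follows that $W=F^*(V\otimes\Omega^{p^j-1})$. By \eqref{eq-slopes}, the slopes of $F^*V$ are $\deg Q+2\gamma i$ for $0\le i<m$. So $V$ satisfies ($*$), and the nonzero map $F^*V\to Q$ identifies $Q$ with the last quotient. Moreover $q\mu(F^j_*V)=\deg Q+\lambda\gamma=q\mu$. Being a subsheaf of $I$ of the same slope, $F^j_*V$ is semistable, and hence so is $V$.
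\end{proof}

Call a pair $(V_0,V_1)$ \emph{linked} if $V_0\cong B\otimes M$ and $V_1\cong B\otimes F^*M$ for some line bundle $M$. For bundles of oper type, Lem.~\ref{lem-oper}(iii) shows that this holds exactly when both have rank $p-1$ and $Q_{V_0}\cong V_1'$. Since $B^D\cong B$, a pair is linked if and only if $(V_0^D,V_1^D)$ is.

\begin{lem}
\label{lem-hom}
Let $V$ be of oper type, $j\ge1$, and let $G$ be a maximal bundle of rank less than $p^j$ and slope $\mu=\mu(F^j_*V)$. Then $\Hom(G,F^{j+1}_*Q_V)=0$. The space $\Hom(G,F^j_*V')$ has dimension one if $G$ has a Jordan-H\"older factor $F^{j-1}_*V_0$ with $(V_0,V)$ linked, and it is zero otherwise.
\end{lem}
\begin{proof}
We have $\deg Q_V=p^{j+1}\mu-\gamma\lambda_{j+1}(p^j\rank V)<\mu_{\min}(F^{(j+1)*}G)$. The first claim follows by adjunction.

The second space is $\Hom(F^{j*}G,V')$, and $V'$ is stable of slope $p^j\mu-(p^j-2)\gamma$. By \eqref{eq-lambda}, $\mu_{\min}(F^{j*}G)\ge\mu(V')$, with equality exactly when $\rank G$ has leading term $(p-1)p^{j-1}$. If the inequality is strict, there is neither a nonzero map nor a linked factor. In the case of equality, Prop.~\ref{prop-top} gives a factor $F^{j-1}_*V_0$ of $G$ with $\rank V_0=p-1$, such that the last quotient of $F^{j*}G$ is $Q_{V_0}$. It is the only factor of its rank. Every map $F^{j*}G\to V'$ factors through $Q_{V_0}$. By stability, a nonzero map $Q_{V_0}\to V'$ exists if and only if the two are isomorphic, and it is then unique up to scalars.
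\end{proof}

\begin{thm}
\label{thm-class}
Let $r=\sum r_jp^j$ be the base-$p$ expansion of $r$, and $J=\{j:r_j\ne0\}$.
\begin{enumerate}[(i)]
\item The Jordan-H\"older factors of a maximal bundle of rank $r$ are bundles $S_j=F^j_*V_j$, one for each $j\in J$, where $V_j$ is of oper type and rank $r_j$.
\item Conversely, let $(V_j)_{j\in J}$ be bundles of oper type and ranks $r_j$ such that the $S_j$ have a common slope. Let $\ell$ be the number of linked pairs $(V_{j-1},V_j)$. Up to isomorphism, exactly $3^\ell$ maximal bundles have the factors $S_j$. If $\ell=0$, the only one is $\bigoplus S_j$.
\item A maximal bundle of rank $r$ and degree $d$ exists if and only if the prime-to-$p$ part of $r$ divides $d$. It is stable if and only if $J$ has one element.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Lem.~\ref{lem-basic}, the factors are maximal, and no two of their ranks have a nonzero digit in the same position. For a stable maximal bundle $E$, Prop.~\ref{prop-top} gives $E\cong I=F^j_*V$. This proves (i).

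(iii) By Lem.~\ref{lem-oper}, the possible slopes of $V_j$ are the integers. So the possible slopes of $S_j$ are the elements of $p^{-j}\ZZ$. By (i) and Lem.~\ref{lem-model}, a maximal bundle exists exactly when $d/r\in p^{-\min J}\ZZ$, which is the stated condition. The claim on stability follows from (i).

(ii) We use induction on $\#J$, the case $\#J=1$ being Lem.~\ref{lem-model}. Put $j=\max J$, $V=V_j$ and $S=S_j$. Pushing forward \eqref{eq-oper} gives
\begin{equation}
\label{eq-universal}
0\to S\to F^{j+1}_*Q_V\to F^j_*V'\to0.
\end{equation}
Let $E$ be maximal with the given factors. Let $S\subset I\subset F^{j+1}_*Q_V$ be as in Prop.~\ref{prop-top}. Then $I/S$ is zero or maximal of rank less than $p^j$, and it embeds in $F^j_*V'$. Since $S$ occurs only once among the factors of $E$, there is at most one subbundle and at most one quotient of $E$ isomorphic to $S$. If both exist, then $S$ is a direct summand.

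\emph{Unlinked case.} Suppose that $j-1\notin J$, or that $(V_{j-1},V)$ is not linked. Then $I=S$ by Lem.~\ref{lem-hom}, so $S$ is a quotient of $E$. The same argument for $E^D$ shows that $S$ is a subbundle. Hence $E\cong S\oplus G$, where $G$ is maximal with the remaining factors. Conversely, every such sum is maximal, and it determines $G$. So adding the factor $S$ does not change the count.

\emph{Linked case.} Suppose that $(V_{j-1},V)$ is linked. We claim that $S$ is a subbundle or a quotient of $E$. If $I=S$, it is a quotient. Otherwise $S_{j-1}$ is a factor of $I/S$, by Lem.~\ref{lem-hom}. The preimage of $S$ under $E\to I$ is then a maximal bundle without the factor $S_{j-1}$. By the unlinked case it contains $S$, which proves the claim.

Suppose $S\subset E$, and put $G=E/S$. As $S$ occurs only once, $E\to I$ maps this subbundle isomorphically onto $S\subset I$. So $E$ is the pullback of \eqref{eq-universal} along a map $\psi:G\to F^j_*V'$. By Lem.~\ref{lem-hom}, these maps form a one-dimensional space. For given $G$, there is therefore at most one possibility for $E$ besides $S\oplus G$.

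This possibility occurs for every maximal $G$ with the remaining factors. Indeed, let $E$ be the pullback along some $\psi\ne0$. It is semistable, and the extension does not split because $\Hom(G,F^{j+1}_*Q_V)=0$. After applying $F^{(j+1)*}$, the middle term of \eqref{eq-universal} has slopes $\deg Q_V+2\gamma i$ for $0\le i<p^{j+1}$. The left term has those with $i\not\equiv-1\pmod p$, and the right term has those with $i\equiv-1\pmod p$. By Lem.~\ref{lem-strict},
$$
\hn(F^{(j+1)*}E)=\hn(F^{(j+1)*}S)\sqcup\hn(F^{(j+1)*}G),
$$
so $E$ is maximal.

By duality, each $G$ also gives exactly one maximal bundle which has $S$ as a quotient with kernel $G$, but not as a direct summand. Each $G$ thus gives three pairwise non-isomorphic maximal bundles, and each of these determines $G$. The count is multiplied by $3$.
\end{proof}

\begin{rem}
The simplest non-split example is $F^2_*\OO_X/\OO_X$, of rank $p^2-1$, with factors $B$ and $F_*B$. The other two maximal bundles with these factors are $(F^2_*\OO_X/\OO_X)^D$ and $B\oplus F_*B$.
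\end{rem}

In most ranks no stable bundle is maximal. Nevertheless, the coefficient of $g-1$ in Thm.~\ref{thm-polygon} cannot be lowered for stable bundles of any rank and degree.

\begin{prop}
\label{prop-stable}
Suppose $g>pr^2$. For every $d$, there is a stable bundle $E$ over $X$ of rank $r$ and degree $d$ such that, for all $n$ and $s$,
$$
P_{F^{n*}E}(s)\ge p^nP_E(s)+\gamma\Pi_{n,r}(s)-p^nr.
$$
\end{prop}
\begin{proof}
Write $d=r\mu_0-t$ with $\mu_0\in\ZZ$ and $1\le t\le r$. Take $E_0=\bigoplus_{j\in J}S_j$ of rank $r$ and slope $\mu_0$ as in Lem.~\ref{lem-model}. Choose $t$ distinct points $x_i$ and maps $E_0\to k(x_i)$, each nonzero on every $S_j$. Let $E$ be their common kernel. As $F^{n*}E$ has colength $p^nt$ in $F^{n*}E_0$, the inequality holds.

To prove stability, let $N\subset E_0$ be a nonzero proper subbundle. If $N$ is a sum of some of the $S_j$, then $\mu(N\cap E)=\mu_0-t/\rank N<\mu(E)$. Suppose it is not. Each ordering of the summands filters $N$, with graded pieces $N_j\subset S_j$. We claim that $0<\rank N_j<\rank S_j$ for some ordering and some $j$. Otherwise the set $\{j:N_j\ne0\}$ would be determined by the digits of $\rank N$, hence independent of the ordering. Putting each of its elements first in turn, we would find that $N$ is the sum of the corresponding $S_j$.

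For this $j$, Cor.~\ref{cor-sub} applied to $N_j\subset S_j\subset F^{j+1}_*Q_{V_j}$ gives $\mu(N_j)\le\mu_0-\gamma/p^{j+1}\le\mu_0-r$. The other nonzero pieces have slope at most $\mu_0$. Hence $\mu(N)<\mu_0-1\le\mu(E)$.
\end{proof}

\section{The characteristic-$2$ and characteristic-$3$ cases}

By Thm.~\ref{thm-class}, for $1\le m<p$ the functor $F^j_*$ gives a bijection from bundles of oper type and rank $m$ to maximal bundles of rank $mp^j$. For $m=1$ and $m=p-1$, this yields an exact count in every characteristic.

\begin{thm}
\label{thm-count}
Let $p$ be any prime, $j\ge0$, and $m\in\{1,p-1\}$. Let $\Delta$ be a line bundle of degree divisible by $m$. Then $X$ carries exactly $m^{2g}$ maximal bundles of rank $mp^j$ and determinant $\Delta$, and they are stable. Any two maximal bundles of rank $mp^j$ and the same degree differ by a line bundle twist.
\end{thm}
\begin{proof}
Let $V_0=\OO_X$ if $m=1$, and $V_0=B$ otherwise. By Thm.~\ref{thm-class} and Lem.~\ref{lem-oper}(iii), the map $M\mapsto E_M=F^j_*(V_0\otimes M)$ is a bijection from $\Pic(X)$ to the maximal bundles of rank $mp^j$, and these are stable. For every closed point $x$ we have $F_*k(x)\cong k(x)$. Hence $\det E_{M(x)}\cong(\det E_M)(mx)$, and therefore
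$$
\det E_M\cong\det E_{\OO_X}\otimes M^m.
$$
The degree of $E_{\OO_X}$ is divisible by $m$, by Thm.~\ref{thm-class}(iii). As $m$ is prime to $p$, the equation $\det E_M\cong\Delta$ has $m^{2g}$ solutions. The last claim follows from $E_M\otimes N\cong E_{M\otimes N^{p^j}}$ and the divisibility of $\Pic^0(X)$.
\end{proof}

When $p\le3$, the only nonzero digits are $1$ and $p-1$, so this covers every stable maximal bundle.

\begin{cor}
\label{cor-three}
In characteristic $3$, the stable maximal bundles are the $F^j_*M$ and the $F^j_*(B\otimes M)$, for $j\ge0$ and $M\in\Pic(X)$. Exactly one of rank $3^j$, and exactly $2^{2g}$ of rank $2\cdot3^j$, have trivial determinant. In characteristic $2$, they are the $F^j_*M$, and exactly one of rank $2^j$ has trivial determinant. In both cases, rank and degree determine the bundle up to a line bundle twist.\qed
\end{cor}

\section{An application: the ampleness threshold}

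By H.~Brenner \cite[Thm.~2.3]{Bre} and I.~Biswas \cite{Bis}, a vector bundle $E$ over $X$ is ample if and only if $L_{\min}(E)>0$.

\begin{cor}
\label{cor-lmin}
A semistable bundle $E$ of rank $r$ satisfies
$$
L_{\max}(E)-\mu(E)\le c(r)\gamma\qquad\text{and}\qquad\mu(E)-L_{\min}(E)\le c(r)\gamma.
$$
Both are equalities for maximal bundles, which exist in every rank over every curve. In particular, $E$ is ample if $\deg E>rc(r)\gamma$.
\end{cor}
\begin{proof}
Combine \eqref{eq-main}, \eqref{eq-lambda} and Thm.~\ref{thm-class}(iii).
\end{proof}

When $r$ has a single nonzero digit, we can treat each degree separately. This includes all $r\le p$. For $r<p$, the non-ample examples of \cite[\S4]{Zhao} require $r\mid d$, $p\nmid g-1$ and a special curve.

\begin{thm}
\label{thm-ample}
Let $r=mp^j$ with $1\le m<p$, and let $d\in\ZZ$. The least value of $L_{\min}$ on semistable bundles of rank $r$ and degree $d$ over $X$ is
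$$
\frac{\lceil p^{j+1}d/r\rceil}{p^{j+1}}-c(r)\gamma,
$$
and it is attained by a stable bundle. Consequently, all these bundles are ample if and only if $d>rc(r)\gamma$.
\end{thm}
\begin{proof}
Put $q=p^{j+1}$ and $x_0=pd/m-(q-p+m-1)\gamma$. The value in the statement is $\lceil x_0\rceil/q$.

Apply Lem.~\ref{lem-oper}(i) with $e=d-(r-m)\gamma$. It gives a stable $V\subset F_*Q$ with $\deg Q=\lceil x_0\rceil$. Then $F^j_*V\subset F^{j+1}_*Q$ is stable of rank $r$ and degree $d$, and by adjunction $L_{\min}(F^j_*V)\le\lceil x_0\rceil/q$.

For the lower bound, Cor.~\ref{cor-lmin} suffices if $m=1$, as $x_0$ is then an integer. Let $m\ge2$, and suppose that some semistable $E$ has $L_{\min}(E)<\lceil x_0\rceil/q$. Choose the least $i\ge0$ with $\mu_{\min}(F^{(j+1+i)*}E)<p^i\lceil x_0\rceil$. Let $p^ix_1\le p^ix_2$ be the two smallest elements of $\hn(F^{(j+1+i)*}E)$. By \eqref{eq-main}, $x_1\ge x_0$ and $x_1+x_2\ge2x_0+2\gamma$. Since $x_1<\lceil x_0\rceil\le x_0+1-1/m$, we get
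$$
x_2-x_1>2\gamma-2\left(1-\frac1m\right)\ge\frac{2\gamma}m>\frac{2\gamma}p.
$$
So the last quotient is a line bundle. If $i\ge1$, it descends along $F$ by Lem.~\ref{lem-gap}, contrary to the choice of $i$. If $i=0$, then $x_1$ is an integer with $x_0\le x_1<\lceil x_0\rceil$, which is impossible.

Finally, $\lceil x_0\rceil>0$ if and only if $x_0>0$, that is, $d>rc(r)\gamma$.
\end{proof}

\end{document}
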